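\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\avg}[1]{\langle #1\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Endpoint bound and extremizers for a restricted X-ray transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjectured endpoint mixed norm estimate for the X-ray transform with directions on the moment curve, in every dimension $d\ge 3$. Complex-valued extremizing sequences are precompact modulo symmetry at every interior exponent, and precompactness fails at both ends of the range. In three dimensions we show that the $L^{3/2}\to L^2$ norm is $\pi^{2/3}$ and find all extremizers.
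\end{abstract}

\maketitle

\section{Introduction}

Biswas~\cite{B} proved that the X-ray transform restricted to the moment curve has extremizers, and that nonnegative extremizing sequences are precompact modulo symmetry, in the interior of its conjectured range of boundedness. At the nontrivial endpoint of that range even the inequality was open. In this article we prove the endpoint inequality, determine exactly where precompactness holds, and identify the extremizers of the non-mixed inequality in $\R^3$.

Let $d\ge3$, $\gamma(t):=(t,\dots,t^{d-1})$ and $\Gamma(t):=(1,\gamma(t))$. For $z=(s,x)\in\R\times\R^{d-1}$ put $\Pi_tz:=x-s\gamma(t)$. The operator and its adjoint are
$$
Xf(t,y):=\int_\R f(s,y+s\gamma(t))\,ds,\qquad X^*g(z)=\int_\R g(t,\Pi_tz)\,dt .
$$
For $0\le\theta\le1$ define
\begin{equation}\label{E:exp}
\Big(\frac1{p_\theta},\frac1{q_\theta},\frac1{r_\theta}\Big):=(1-\theta)(1,0,1)+\theta\Big(\frac d{d+2},\frac d{d+2},\frac{d^2-d-2}{d^2+d-2}\Big),
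\end{equation}
and let $A_\theta$ be the norm of $X:L^{p_\theta}\to L_t^{q_\theta}L_y^{r_\theta}$, the norm in $y$ being taken first. An \emph{extremizer} is a nonzero $f$ with $\|Xf\|=A_\theta\|f\|$. A \emph{normalized extremizing sequence} satisfies $\|f_n\|=1$ and $\|Xf_n\|\to A_\theta$.

The relevant symmetries are affine. Let $L_{t_0,\beta}$ be the lower triangular matrix with $L_{t_0,\beta}\Gamma(t)=\Gamma(t_0+\beta t)$, and let $\cG$ be the group of maps
\begin{equation}\label{E:phi}
\phi(z)=z_0+\alpha L_{t_0,\beta}z,\qquad z_0\in\R^d,\quad t_0\in\R,\quad \alpha\beta\ne0 .
\end{equation}
It is generated by the translations, scalings and glides of~\cite{B}. The isometry $\phi^*f:=|\det D\phi|^{1/p_\theta}f\circ\phi$ of $L^{p_\theta}$ preserves $\|Xf\|_{L^{q_\theta}_tL^{r_\theta}_y}$.

\begin{theorem}[\cite{B}]\label{T:B}
Extremizers exist for $0\le\theta<1$. If $0<\theta<1$ and $\{f_n\}$ is a nonnegative normalized extremizing sequence, then for suitable $\phi_n\in\cG$ a subsequence of $\{\phi_n^*f_n\}$ converges in norm.
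\end{theorem}

We prove the following two theorems.

\begin{theorem}\label{T:main}
Let $d\ge3$.
\begin{enumerate}
\item[(a)] $A_1<\infty$. That is, with $p=\frac{d+2}d$ and $r=\frac{d^2+d-2}{d^2-d-2}$,
$$
\|Xf\|_{L_t^pL_y^r}\le C_d\|f\|_{L^p(\R^d)} .
$$
\item[(b)] Let $0<\theta<1$. For every complex-valued normalized extremizing sequence $\{f_n\}$ there are $\phi_n\in\cG$ such that a subsequence of $\{\phi_n^*f_n\}$ converges in norm to an extremizer.
\item[(c)] Let $\theta\in\{0,1\}$. There is a nonnegative normalized extremizing sequence such that $\phi_n^*f_n\to0$ in measure for every choice of $\phi_n\in\cG$. Thus {\rm(b)} fails.
\item[(d)] At $\theta=1$, every nonzero weak limit of a normalized extremizing sequence is an extremizer.
\end{enumerate}
\end{theorem}

When $d=3$, the non-mixed inequality is $X:L^{3/2}\to L^2$, at $\theta=5/6$. Identify $(s,x_1,x_2)$ with $Z=\left(\begin{smallmatrix}s&x_1\\x_1&x_2\end{smallmatrix}\right)$. Let $\cH$ be the set of complex symmetric $2\times2$ matrices with positive definite imaginary part.

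\begin{theorem}\label{T:sharp}
Let $d=3$. Every complex-valued $f\in L^{3/2}(\R^3)$ satisfies
$$
\|Xf\|_{L^2}\le\pi^{2/3}\|f\|_{L^{3/2}} .
$$
Equality holds if and only if $f(Z)=c\,|\det(Z-W)|^{-2}$ with $c\in\mathbb C$ and $W\in\cH$.
\end{theorem}

The proofs do not use Theorem~\ref{T:B}, which they recover. We do not decide whether $A_1$ is attained.

\textbf{Earlier work on $X$ :}
Local mixed norm estimates in the interior of the admissible region are due to Wolff~\cite{W} for $d=3$, Erdo\u{g}an~\cite{E} for $d=4,5$, and Christ and Erdo\u{g}an~\cite{CE} in general. Laghi~\cite{La} proved the scale-invariant strong type bound with $q_\theta=r_\theta$. Dendrinos and Stovall~\cite{DS} proved $A_\theta<\infty$ for all $\theta<1$. At $\theta=1$ the restricted weak type bound was known~\cite{CE,DS}. The exponents~\eqref{E:exp} are the only possible ones (see~\cite{E} and \cite[Section 2]{DS}), so Theorem~\ref{T:main}(a) completes the list of $L^p\to L^q_tL^r_y$ bounds for $X$. This is the moment curve case of \cite[Conjecture 2.1]{DS}; we do not treat other polynomial curves.

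Theorem~\ref{T:B} builds on Christ's work on the paraboloid~\cite{Cq,Ce}. Sharp constants and extremizers are known for the endpoint inequalities of the unrestricted $k$-plane transforms~\cite{BLo,Cr,Dr,Fl}. We know of no earlier evaluation of $A_\theta$ with $\theta>0$.

\section{An outline of the argument}

Section~\ref{S:main} deduces Theorem~\ref{T:main} from a multilinear estimate and a concentration statement. The passage from weak to strong convergence there is Lieb's missing mass argument~\cite{Li,BL}. Section~\ref{S:prelim} records the endpoint multilinear Kakeya inequality and the local compactness of $X$.

The arguments that give strong type bounds in \cite{DS,B} use $p_\theta<q_\theta$, whereas $p_1=q_1$. We instead expand $(X^*g)^d$ over a Whitney decomposition of the $d$-tuples of directions, in the spirit of \cite{TVV,BG}. The multilinear Kakeya inequality controls each term. (Guth's method was applied to $L^p$ improving estimates earlier by Gressman~\cite{Gr}.) The difficulty is to sum over infinitely many scales.

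In Section~\ref{S:one} we use Christ's method of refinements~\cite{C98} to show that an interval of directions of length $\beta$ contributes substantially only if the level sets of $g(t,\cdot)$ concentrate on boxes with sides proportional to $\beta,\dots,\beta^{d-1}$. This is a one-scale relative of the descriptions of quasiextremals in \cite{Cq} and \cite[Section 7]{B}. Section~\ref{S:whitney} transfers the gain to the Whitney terms. For $d\ge3$, boxes of equal volume belonging to very different $\beta$ are almost disjoint. In Section~\ref{S:scales} we exploit this for each fixed $t$, and so sum the scales without loss. Section~\ref{S:conc} obtains concentration from the same estimates.

Section~\ref{S:sharp} proves Theorem~\ref{T:sharp} by the center of mass and second variation method of Frank and Lieb~\cite{FL}, which has its origin in~\cite{H}. The method applies because the Cayley transform maps all our lines to circles of the same radius.

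\subsection{Notation}
Constants $c,C$, and those implicit in $\lesssim$ and $\sim$, depend only on $d$ and $\theta$. Sets and functions are taken to be Borel. We put
$$
D:=\frac{d(d-1)}2,\quad d':=\frac d{d-1},\quad P:=\frac{d+2}2,\quad R:=\frac P{d'},\quad \rho:=\frac Pd=\frac12+\frac1d<1 .
$$
Then $1/p_\theta'=\theta/P$, $1/q_\theta'=1-\theta+\theta/P$ and $1/r_\theta'=\theta/R$.

Let $L'_{t_0,\beta}$ be the restriction of $L_{t_0,\beta}$ to $\{0\}\times\R^{d-1}$. Both matrices have determinant $\beta^D$. The map~\eqref{E:phi} acts on lines by
$$
\psi(t,y):=\big(t_0+\beta t,\ \Pi_{t_0+\beta t}z_0+\alpha L'_{t_0,\beta}y\big),
$$
and
\begin{equation}\label{E:sym}
(Xf)\circ\psi=|\alpha|\,X(f\circ\phi),\qquad (X^*g)\circ\phi=|\beta|\,X^*(g\circ\psi).
\end{equation}
For a dyadic interval $I=[t_0,t_0+\beta)$, let $\phi_I,\psi_I$ be these maps with $z_0=0$, $\alpha=1$. We write $\Sigma:=[0,1)\times\R^{d-1}$ and
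$$
X_I^*g(z):=\int_Ig(t,\Pi_tz)\,dt,\qquad T_I:=\frac{X_I^*}{|I|},\qquad \avg G_I:=\frac1{|I|}\int_I\int G\,dy\,dt .
$$

\section{Proof of Theorem~\ref{T:main} : Boundedness and norm convergence}\label{S:main}

Given $t\in\R^d$ with distinct coordinates, let $I_i$ be the dyadic interval containing $t_i$ with
$$
8|I_i|\le\min_{j\ne i}|t_i-t_j|<16|I_i| .
$$
Let $\cW$ be the set of boxes $\bI=I_1\times\dots\times I_d$ obtained in this way. They cover almost all of $\R^d$. If $t$ generates $\bI$ and $t'\in\bI$, then $|t'_i-t'_j|\sim|t_i-t_j|$. Hence $t'$ determines each $|I_i|$ up to a constant factor, and the boxes have bounded overlap. For $g\ge0$ set
$$
Y_\bI g:=\prod_{i=1}^dX^*_{I_i}g,\qquad\text{so that}\qquad (X^*g)^d\le\sum_{\bI\in\cW}Y_\bI g .
$$
The next two propositions are proved in Sections~\ref{S:scales} and~\ref{S:conc}.

\begin{proposition}[Multilinear estimate]\label{P:multi}
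For all $g\ge0$,
$$
\sum_{\bI\in\cW}\int_{\R^d}(Y_\bI g)^\rho\lesssim\|g\|_{L_t^PL_y^R}^P .
$$
\end{proposition}

\begin{proposition}[Concentration]\label{P:conc}
Let $0<\theta<1$. If $f$ is complex-valued, $\|f\|_{L^{p_\theta}}=1$ and $\|Xf\|_{L_t^{q_\theta}L_y^{r_\theta}}\ge A_\theta/2$, then $\int_{[-1,1]^d}|X\phi^*f|\gtrsim1$ for some $\phi\in\cG$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Since $\rho<1$, we have $(X^*g)^P\le\sum_\bI(Y_\bI g)^\rho$. By Proposition~\ref{P:multi}, $X^*$ maps $L^P_tL^R_y$ into $L^P$. This is the dual form of (a).

We prove (b) and (d) together. Let $0<\theta\le1$ and drop the subscript $\theta$. Let $\{f_n\}$ be a normalized extremizing sequence with weak limit $f$. We pass to subsequences freely. By Lemma~\ref{L:compact} below, $Xf_n\to Xf$ in $L^1_{\rm loc}$ and almost everywhere.

Choose unit vectors $g_n\in L_t^{q'}L_y^{r'}$ with $\int Xf_n\,\overline{g_n}=\|Xf_n\|$. The functions $|f_n|^{p-2}f_n$ and $X^*g_n/A$ lie in the unit ball of $L^{p'}$, and their pairings with $f_n$ tend to $1$. By uniform convexity their difference tends to $0$ in norm. By Lemma~\ref{L:compact}, $X^*g_n$ converges almost everywhere along a subsequence. Hence so does $f_n$, necessarily to $f$. With $h_n:=f_n-f$, the Brezis--Lieb lemma~\cite{BL} gives $\|h_n\|_p^p\to1-\|f\|_p^p$.

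By dominated convergence, $\min(|Xf|,|Xh_n|)\to0$ in $L^q_tL^r_y$. So with $S_n:=\{|Xh_n|\le|Xf|\}$,
$$
Xf_n=\chi_{S_n}Xf+\chi_{S_n^c}Xh_n+o(1)\quad\text{in }L^q_tL^r_y .
$$
Let $m:=\min(q,r)$. Disjointly supported $u,v\in L^q_tL^r_y$ satisfy $\|u+v\|^m\le\|u\|^m+\|v\|^m$. This follows from subadditivity of $a\mapsto a^{q/r}$ if $q\le r$, and from Minkowski's inequality in $L^{q/r}$ if $q\ge r$. Therefore
\begin{equation}\label{E:split}
A^m\le\|Xf\|^m+A^m(1-\|f\|_p^p)^{m/p}.
\end{equation}

If $\theta=1$, then $m=p$ and~\eqref{E:split} reads $\|Xf\|\ge A\|f\|_p$. This proves (d). If $\theta<1$, then $m>p$. Together with $\|Xf\|\le A\|f\|_p$, inequality~\eqref{E:split} then forces $\|f\|_p\in\{0,1\}$. Given any normalized extremizing sequence, apply the symmetries of Proposition~\ref{P:conc} before taking the weak limit. Then $Xf\neq0$, so $\|f\|_p=1$ and $h_n\to0$. This proves (b).

For (c), first let $\theta=1$. Given $n$, choose a simple function $h\ge0$ with bounded support and $\|h\|_p=1$, and a bounded interval $J$, such that $\int_J\|Xh(t,\cdot)\|_r^p\,dt\ge(1-\frac1n)A^p$. Let $h_1,\dots,h_n$ be images of $h$ under symmetries with $\beta=1$, chosen as follows. Take the parameters $t_0$ so that the corresponding translates of $J$ are disjoint. Take the parameters $\alpha$ so that nonzero values of different $h_i$ differ by a factor greater than $n^2$. Finally take the $z_0$ so that the supports are disjoint.

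Then $f_n:=n^{-1/p}\sum h_i$ has norm $1$. Since $X$ is positive and $p=q$, we have $\|Xf_n\|^p\ge(1-\frac1n)A^p$. For any $\phi_n\in\cG$, at most one summand of $\phi_n^*f_n$ takes values in $[1/n,n]$, and that summand has norm $n^{-1/p}$. Also $|\{\phi_n^*f_n>n\}|\le n^{-p}$. So $\phi_n^*f_n\to0$ in measure. At $\theta=0$ every nonzero nonnegative integrable function is an extremizer, and the same construction works without $J$.
\end{proof}

\section{Preliminaries}\label{S:prelim}

We use Guth's endpoint multilinear Kakeya theorem~\cite{G}, in the affine-invariant form of Bourgain and Guth~\cite{BG}; see \cite[Theorem 1]{CV}. For $1\le i\le d$, let $\tau_i$ range over a finite family of $\delta$-neighborhoods of lines in $\R^d$, with unit directions $e(\tau_i)$ and weights $a_{\tau_i}\ge0$. Then
$$
\int\Big(\sum_{\tau_1,\dots,\tau_d}|\det(e(\tau_1),\dots,e(\tau_d))|\prod_ia_{\tau_i}\chi_{\tau_i}\Big)^{\frac1{d-1}}\lesssim\prod_i\Big(\delta^{d-1}\sum_{\tau_i}a_{\tau_i}\Big)^{\frac1{d-1}} .
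$$
It follows that for nonnegative $G_i\in L^1(\R^d)$,
\begin{equation}\label{E:MK}
\int\Big(\int_{\R^d}\prod_iG_i(t_i,\Pi_{t_i}z)\prod_{i<j}|t_i-t_j|\,dt\Big)^{\frac1{d-1}}dz\lesssim\prod_i\|G_i\|_1^{\frac1{d-1}} .
\end{equation}
Indeed, $|\Gamma(t)|G_i(t,\Pi_tz)$ is constant in the direction $\Gamma(t)$, and its integral over $\Gamma(t)^\perp$ is $\|G_i(t,\cdot)\|_1$. If $G_i\in C_c$, it is therefore dominated by a sum $\sum a_\tau\chi_\tau$ with $\delta^{d-1}\sum a_\tau\lesssim\|G_i(t,\cdot)\|_1+o(1)$ as $\delta\to0$. Since $\det(\Gamma(t_1),\dots,\Gamma(t_d))$ is the Vandermonde determinant, we get~\eqref{E:MK} with Riemann sums in $t$. Fatou's lemma gives~\eqref{E:MK} for $G_i\in C_c$, and then for $G_i\in L^1$.

\begin{lemma}\label{L:compact}
Let $0<\theta\le1$ and let $B$ be a ball. The operators $X:L^{p_\theta}\to L^1(B)$ and $X^*:L_t^{q_\theta'}L_y^{r_\theta'}\to L^1(B)$ are compact.
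\end{lemma}

This lemma uses $A_\theta<\infty$, and is not needed for Theorem~\ref{T:main}(a).

\begin{proof}
Let $B_\ell\supset B$ be the ball of radius $\ell$ about $0$, and let $\eta\in C_c^\infty(\R)$ equal $1$ on $[-2\ell,2\ell]$. For $f\in L^2(B_\ell)$, Plancherel's theorem gives
$$
\int_{-\ell}^\ell\|Xf(t,\cdot)\|_2^2\,dt=\int m|\hat f|^2,\qquad m(\xi):=\int_{-\ell}^\ell\int e^{2\pi i\sigma\xi\cdot\Gamma(t)}\eta(\sigma)\,d\sigma\,dt .
$$
As $|\xi|\to\infty$, the polynomial $\xi\cdot\Gamma(t)$ tends to infinity in measure, so $m(\xi)\to0$. If $f_n\rightharpoonup0$ in $L^2(B_\ell)$, then $\hat f_n\to0$ pointwise and boundedly, and thus $\int m|\hat f_n|^2\to0$. Hence $\chi_{B_\ell}X\chi_{B_\ell}$ and its adjoint are compact on $L^2$.

Now let $\|f\|_{p_\theta}\le1$. The part of $f$ outside $B_\ell$ contributes at most $\|\chi_{B_\ell^c}X^*\chi_B\|_{p_\theta'}$ to $\|Xf\|_{L^1(B)}$, and this is small for large $\ell$. The part in $B_\ell$ where $|f|>\ell'$ has uniformly small $L^1$ norm for large $\ell'$, and $X^*\chi_B$ is bounded. The rest is bounded in $L^2(B_\ell)$. So the image of the unit ball is totally bounded. The same argument applies to $X^*$, because $X\chi_B\in L^\infty\cap L_t^{q_\theta}L_y^{r_\theta}$ and $L_t^{q_\theta'}L_y^{r_\theta'}$ embeds locally in $L^{\min(q_\theta',r_\theta')}$, with exponent greater than $1$.
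\end{proof}

\section{Quasiextremal sets at one scale}\label{S:one}

For a closed axis-parallel cube $Q\subset\R^d$, let $Q^*:=\{(t,\Pi_tz):0\le t<1,\ z\in Q\}$. For $F\subset\Sigma$ of finite positive measure, define
$$
\omega(F):=\sup\big\{|F\cap Q^*|/|F| : Q\text{ has side }|F|^{1/(d-1)}\big\},
$$
and put $\omega(F):=0$ if $|F|=0$.

\begin{lemma}\label{L:inverse}
There are $C_0<\infty$ and $0<c_0\le d'-1$ such that for $0<\eps\le1$,
$$
|\{X^*\chi_F>\eps\}|\lesssim\eps^{-C_0}\omega(F)^{c_0}|F|^{d'} .
$$
\end{lemma}

\begin{proof}
By an isotropic dilation we may assume $|F|=1$. Let $E:=\{X^*\chi_F>\eps\}$. If $S\subset\R$ has measure greater than $\eps$, then $\int_{S^d}\prod_{i<j}|t_i-t_j|\,dt\gtrsim\eps^{d+D}$. So~\eqref{E:MK} gives $|E|\lesssim\eps^{-C}$. Assume $|E|>0$, choose $E_0\subset E$ of measure $\min(1,|E|)$, and put $\delta:=\eps|E_0|$. Since $|E|=\max(1,|E|)\,\delta/\eps$, it suffices to prove
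\begin{equation}\label{E:goal}
\omega(F)\gtrsim\delta^C .
\end{equation}

Let $h:=\lceil d/2\rceil\ge2$, $\eta:=\delta/(4h)$ and $F_0:=F$. For $1\le i\le h$ define
$$
F_i:=F_{i-1}\cap\{X\chi_{E_{i-1}}\ge\eta\},\qquad E_i:=E_{i-1}\cap\{X^*\chi_{F_i}\ge\eta\}.
$$
Initially $\int_{F_0}X\chi_{E_0}\ge\delta$, and each of the $2h$ steps lowers this integral by at most $\eta$. So there is a point $z_0\in E_h$.

If $z\in E_i$, there is a set of $t\in[0,1)$ of measure at least $\eta$ for each of which $|\{\sigma:z+\sigma\Gamma(t)\in E_{i-1}\}|\ge\eta$. Apply this $h$ times, starting at $z_0$. At each step discard the $t$ within $\eta/(4h)$ of an earlier one, and the $\sigma$ with $|\sigma|<\eta/4$. We obtain a set $\Omega\subset([0,1)\times\R)^h$ with $|\Omega|\ge(\eta/2)^{2h}$ on which
$$
\Phi:=z_0+\sum_{i=1}^h\sigma_i\Gamma(t_i)\in E_0,\qquad|\sigma_i|\gtrsim\delta,\qquad|t_i-t_j|\gtrsim\delta\quad(i\ne j).
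$$

If $d$ is even, the confluent Vandermonde formula shows that $\Phi$ has Jacobian $J:=\prod_i|\sigma_i|\prod_{i<j}|t_i-t_j|^4$. If $d$ is odd and $t_k$ is held fixed, the Jacobian in the other $d$ variables is
$$
J_k:=\prod_{i\ne k}|\sigma_i||t_i-t_k|^2\prod_{i<j,\ i,j\ne k}|t_i-t_j|^4 ,
$$
and we put $J:=J_1+J_2$. In both cases $J\gtrsim\delta^C(1+\max_i|\sigma_i|)$ on $\Omega$. By B\'ezout's theorem, each point has boundedly many preimages with nonzero Jacobian. The area formula, followed for odd $d$ by integration over $t_k\in[0,1)$, gives
\begin{equation}\label{E:area}
\int_{\Omega'}J\lesssim|\Phi(\Omega')|\le1\qquad\text{for all }\Omega'\subset\Omega .
\end{equation}

In particular $\int_\Omega\max|\sigma_i|\lesssim\delta^{-C}$. By Chebyshev's inequality, $\max|\sigma_i|\lesssim\delta^{-C}$ on a subset $\Omega'$ of measure at least $\frac12(\eta/2)^{2h}$. By~\eqref{E:area}, $\Phi(\Omega')$ is a subset of $E_0$ of measure $\gtrsim\delta^C$ and diameter $\lesssim\delta^{-C}$. Hence $|E_0\cap Q|\gtrsim\delta^C$ for some unit cube $Q$. Since $X\chi_Q\le\chi_{Q^*}$ on $\Sigma$,
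$$
\eps|E_0\cap Q|\le\int_QX^*\chi_F=\int_FX\chi_Q\le|F\cap Q^*| .
$$
This proves~\eqref{E:goal}.
\end{proof}

We now pass from sets to functions. Fix $b>R$ so large that
\begin{equation}\label{E:b}
bd'>2C_0\qquad\text{and}\qquad\lambda:=\frac{b-R}{b-1}>\frac1{d'} .
\end{equation}
Note that $\lambda<1$, because $R>1$. For a dyadic interval $I$ and $G\ge0$ with $\avg G_I<\infty$, put
\begin{equation}\label{E:M}
F_j:=\Sigma\cap\{2^j\le G\circ\psi_I<2^{j+1}\},\qquad \cM_I(G):=|I|^D\sup_{j\in\Z}2^j|F_j|\,\omega(F_j).
\end{equation}
Since $\avg G_I=|I|^D\int_\Sigma G\circ\psi_I$, we have $\cM_I(G)\le\avg G_I$.

\begin{lemma}\label{L:linear}
$\displaystyle\int\big(T_I(G^{1/b})\big)^{bd'}\lesssim|I|^{-d/2}\avg G_I^{d'-c_0}\cM_I(G)^{c_0}$.
\end{lemma}

\begin{proof}
By~\eqref{E:sym} and the identity $D(d'-1)=d/2$, we may assume $I=[0,1)$. Let $\tau:=2^{1/b}$. If $X^*\chi_{F_j}(z)\le\tau^{2(i-j)}$ for all $j>i$, then
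$$
T_I(G^{1/b})(z)\le\tau^{i+1}+\sum_{j>i}\tau^{j+1}\tau^{2(i-j)}\le C\tau^i .
$$
By Lemma~\ref{L:inverse} and~\eqref{E:b}, the integral is therefore at most a constant times
$$
\sum_i\tau^{ibd'}\sum_{j>i}\tau^{2C_0(j-i)}\omega(F_j)^{c_0}|F_j|^{d'}\lesssim\sum_j\omega(F_j)^{c_0}(2^j|F_j|)^{d'} .
$$
The last sum is at most $\cM_I(G)^{c_0}\sum_j(2^j|F_j|)^{d'-c_0}$, and $d'-c_0\ge1$.
\end{proof}

\section{Whitney boxes}\label{S:whitney}

Let $\kappa:=(1-\lambda)c_0$. For $\bI\in\cW$ and dyadic $I$ define
$$
K(\bI):=\prod_i|I_i|^{\frac12}\prod_{i<j}\dist(I_i,I_j)^{-\frac1{d-1}},\qquad e_I(G):=|I|\avg G_I^{d'-\kappa}\cM_I(G)^\kappa .
$$
Since $|I_i|\lesssim\dist(I_i,I_j)$ for $j\neq i$, we have $K(\bI)\lesssim1$.

\begin{lemma}\label{L:box}
For $\bI\in\cW$ and $G_1,\dots,G_d\ge0$,
$$
\int\prod_i\big(X^*_{I_i}(G_i^{1/R})\big)^\rho\lesssim K(\bI)^\lambda\prod_ie_{I_i}(G_i)^{1/d}.
$$
\end{lemma}

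\begin{proof}
We have $\lambda+(1-\lambda)b=R$ and $\rho=R/(d-1)$. H\"older's inequality in $t$ gives
$$
\big(T_I(G^{1/R})\big)^\rho\le(T_IG)^{\frac\lambda{d-1}}\big(T_I(G^{1/b})\big)^{\frac{(1-\lambda)b}{d-1}} .
$$
By H\"older's inequality in $z$, the integral in the lemma is at most
$$
\prod_i|I_i|^{\frac12+\frac1d}\cdot\Big(\int\prod_i(T_{I_i}G_i)^{\frac1{d-1}}\Big)^\lambda\prod_i\Big(\int\big(T_{I_i}(G_i^{1/b})\big)^{bd'}\Big)^{\frac{1-\lambda}d}.
$$
By~\eqref{E:MK}, the first integral here is $\lesssim\prod_{i<j}\dist(I_i,I_j)^{-1/(d-1)}\prod_i\avg{G_i}_{I_i}^{d'/d}$. Applying Lemma~\ref{L:linear} to the others and collecting powers gives the result.
\end{proof}

\begin{lemma}\label{L:schur}
For nonnegative numbers $a_I$ indexed by the dyadic intervals,
$$
\sum_{\bI\in\cW}K(\bI)^\lambda\prod_ia_{I_i}^{1/d}\lesssim\sum_Ia_I .
$$
\end{lemma}

\begin{proof}
By symmetry it suffices to consider boxes generated by points with $t_1<\dots<t_d$. For $l\in\Z^{d-1}$ put $\gamma_k:=2^{l_k}$, and let $\cW_l$ consist of the boxes generated by a point with $\gamma_k\le t_{k+1}-t_k<2\gamma_k$ for all $k$. Set $\gamma_0=\gamma_d:=\infty$ and $\delta_j:=\min(\gamma_{j-1},\gamma_j)$. On $\cW_l$ we have $|I_j|\sim\delta_j$ and
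$$
K(\bI)\sim K_l:=\prod_j\delta_j^{\frac12}\prod_{i<j}\Big(\max_{i\le k<j}\gamma_k\Big)^{-\frac1{d-1}} .
$$
Fix $I_i$ and choose the other intervals one at a time, moving away from the index $i$. The number of boxes of $\cW_l$ with this $I_i$ is then seen to be at most a constant times
$$
N_{l,i}:=\prod_{j>i}\frac{\gamma_{j-1}}{\delta_j}\prod_{j<i}\frac{\gamma_j}{\delta_j}.
$$
By H\"older's inequality,
\begin{equation}\label{E:Wl}
\sum_{\bI\in\cW_l}\prod_ia_{I_i}^{1/d}\lesssim N_l\sum_i\sum_{|I|\sim\delta_i}a_I,\qquad N_l:=\prod_iN_{l,i}^{1/d}=\prod_{k=1}^{d-1}\gamma_k\prod_{j=1}^d\delta_j^{-1/d'} .
\end{equation}

We compare $K_l$ with $N_l$. For $u\in\R$, cut $\{1,\dots,d\}$ between $k$ and $k+1$ whenever $l_k>u$, and let $m$ run through the sizes of the resulting blocks. Then:
\begin{itemize}
\item the number of $k\in\{1,\dots,d-1\}$ with $\gamma_k>2^u$ is $\sum(1-m/d)$;
\item the number of $j$ with $\delta_j>2^u$ is the number of blocks with $m=1$;
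\item the number of pairs $i<j$ with $\max_{i\le k<j}\gamma_k>2^u$ is $\frac12\sum m(d-m)$.
\end{itemize}
If $\sum c_k=0$, then $\sum c_kx_k=\int\sum c_k\chi_{\{x_k>u\}}\,du$. We apply this to the logarithms of $N_l$ and $K_l$, both of which are homogeneous of degree zero. Blocks of size one cancel, leaving
$$
\log_2N_l=\int\sum_{m\ge2}\frac{d-m}d\,du,\qquad\log_2K_l=-\int\sum_{m\ge2}\frac{m(d-m)}{2(d-1)}\,du .
$$
Hence $K_l\le N_l^{-d'}$. For $\min l<u<\max l$ some block has $2\le m\le d-1$, so $\log_2N_l\ge(\max l-\min l)/d$. Since $\lambda d'>1$, we obtain
$$
K_l^\lambda N_l\le2^{-c(\max l-\min l)}.
$$
Each $\log_2\delta_i$ is a coordinate of $l$, and the right side is summable over the $l$ with one prescribed coordinate. Summing~\eqref{E:Wl} finishes the proof.
\end{proof}

\section{Proof of Proposition~\ref{P:multi} : Separation of scales}\label{S:scales}

The counting in the next lemma is modeled on the almost disjointness argument of~\cite{Cq}.

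\begin{lemma}\label{L:scales}
Let $G\ge0$, and suppose $a(t):=\|G(t,\cdot)\|_1$ is locally integrable. For each $k\in\Z$ there is a decomposition $G=\sum_{m\ge0}G^{k,m}$ almost everywhere, into disjointly supported nonnegative functions, such that
\begin{align}
\sum_k\|G^{k,m}(t,\cdot)\|_1&\lesssim(m+1)\,a(t)\quad\text{for a.e. }t,\label{E:overlap}\\
\cM_I(G^{k,m})&\lesssim2^{-m}\avg G_I\quad\text{whenever }|I|=2^k.\label{E:small}
\end{align}
\end{lemma}

\begin{proof}
Fix $t$ and $j$ for which $H=H_j(t):=\{y:2^j\le G(t,y)<2^{j+1}\}$ has finite positive measure. Partition $\R^{d-1}$ into the \emph{$k$-tiles}
$$
|H|^{\frac1{d-1}}2^{-kd/2}L'_{t,2^k}\big(n+[0,1)^{d-1}\big),\qquad n\in\Z^{d-1},
$$
each of which has volume $|H|$. Let $H^{k,m}$ be the part of $H$ lying in those $k$-tiles $\Delta$ for which
$$
2^{-m-1}|H|<|H\cap\Delta|\le2^{-m}|H| .
$$
Let $G^{k,m}(t,\cdot)$ be the restriction of $G(t,\cdot)$ to $\bigcup_jH_j(t)^{k,m}$. This construction is measurable in $(t,y)$.

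The set $H^{k,m}$ meets at most $2^{m+1}$ of the $k$-tiles. If it is nonempty, its measure exceeds $2^{-m-1}|H|$. The volume preserving map $(L'_{t,1})^{-1}$ turns the $k$-tiles into axis-parallel boxes with sides $|H|^{1/(d-1)}2^{k(i-d/2)}$, $1\le i\le d-1$. Compare the sides with $i=d-1$. Since $d\ge3$, a $k$-tile and a $k'$-tile intersect in measure at most $2^{-|k-k'|/2}|H|$. Thus
$$
|H^{k,m}\cap H^{k',m}|\le4^{m+1}2^{-|k-k'|/2}|H| .
$$
Restrict the scales to one residue class modulo $6m+14$. The sum of the right side over $k'\ne k$ is then at most $2^{-m-3}|H|$. So at least half of each $H^{k,m}$ lies in no other set of its class, and the measures in one class add up to at most $2|H|$. Hence $\sum_k|H^{k,m}|\lesssim(m+1)|H|$. Multiplying by $2^j$ and summing in $j$ gives~\eqref{E:overlap}.

Now let $I=[t_0,t_0+2^k)$. Let $F_j$ and $F_j'\subset F_j$ be the sets in~\eqref{E:M} for $G$ and $G^{k,m}$. Write $F_j(\tau)$ and $F'_j(\tau)$ for their sections at $\tau\in[0,1)$. Since $L'_{t_0+2^k\tau,2^k}=L'_{t_0,2^k}L'_{\tau,1}$, the map $\psi_I^{-1}$ turns the $k$-tiles into images under $L'_{\tau,1}$ of a grid of cubes of volume $|F_j(\tau)|$. The matrices $L'_{\tau,1}$ and their inverses are uniformly bounded.

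If $Q$ has side $|F_j'|^{1/(d-1)}$, each section of $Q^*$ has diameter $\lesssim|F_j|^{1/(d-1)}$. It therefore meets $\lesssim1+|F_j|/|F_j(\tau)|$ of these tiles. Each tile meets $F_j'(\tau)$ in measure at most $2^{-m}|F_j(\tau)|$. Consequently
$$
|F_j'\cap Q^*|\lesssim2^{-m}\int_0^1\big(|F_j(\tau)|+|F_j|\big)\,d\tau=2^{1-m}|F_j| .
$$
As $|I|^D2^j|F_j|\le\avg G_I$, this proves~\eqref{E:small}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:multi}]
Assume $\|g\|_{L^P_tL^R_y}=1$. Apply Lemma~\ref{L:scales} to $G:=g^R$, for which $\int a^{d'}=1$. Since $d'-\kappa\ge1$, estimate~\eqref{E:small} gives, for $|I|=2^k$,
$$
e_{I,m}:=e_I(G^{k,m})\lesssim2^{-m\kappa}|I|\avg{G^{k,m}}_I\avg G_I^{d'-1} .
$$
Let $M$ be the dyadic maximal operator on $\R$. Then $\avg G_I\le Ma(t)$ for $t\in I$. By~\eqref{E:overlap} and the maximal theorem in $L^{d'}$,
\begin{equation}\label{E:sum}
\sum_Ie_{I,m}\lesssim2^{-m\kappa}\int\sum_k\|G^{k,m}(t,\cdot)\|_1\,Ma(t)^{d'-1}\,dt\lesssim(m+1)2^{-m\kappa}.
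\end{equation}
In the $i$th factor of $Y_\bI g$ write $g=\sum_m(G^{k,m})^{1/R}$, where $2^k=|I_i|$. Since $\rho<1$, Lemma~\ref{L:box} yields
$$
\int(Y_\bI g)^\rho\lesssim K(\bI)^\lambda\prod_ia_{I_i}^{1/d},\qquad a_I:=\Big(\sum_me_{I,m}^{1/d}\Big)^d .
$$
By Minkowski's inequality in $\ell^d$ and~\eqref{E:sum}, $\sum_Ia_I\lesssim1$. Lemma~\ref{L:schur} completes the proof.
\end{proof}

\section{Proof of Proposition~\ref{P:conc} : Concentration}\label{S:conc}

We drop the subscript from $p_\theta,q_\theta,r_\theta$. Write
$$
|Xf|=\|Xf\|_{L^q_tL^r_y}\,\nu(t)^{1/q}\,w(t,y)^{1/r},
$$
where $\nu$ is a probability density on $\R$, and $w(t,\cdot)$ is a probability density if $\nu(t)>0$ and is zero otherwise. Put $g_\theta:=\nu^{1/q'}w^{1/r'}$ and $g_1:=\nu^{1/P}w^{1/R}$. Then $\|g_1\|_{L^P_tL^R_y}=1$, $g_\theta=\nu^{1-\theta}g_1^\theta$, and
$$
A_\theta/2\le\int|Xf|\,g_\theta\le\|X^*g_\theta\|_{p'} .
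$$

We first locate one large Whitney term. Let $\nu_\bI:=\prod_i\int_{I_i}\nu$. By bounded overlap, $\sum_\bI\nu_\bI\lesssim1$. Fix $\sigma$ with $\max(\theta,\rho)<\sigma<1$, and put $c:=\rho(1-\sigma)/\sigma$. H\"older's inequality, first in $t$ and then in $\bI$, gives
$$
(X^*g_\theta)^d\le\sum_\bI\nu_\bI^{1-\theta}(Y_\bI g_1)^\theta\lesssim\Big(\sum_\bI\nu_\bI^{1-\sigma}(Y_\bI g_1)^\sigma\Big)^{\theta/\sigma}\le\Big(\sum_\bI\nu_\bI^c(Y_\bI g_1)^\rho\Big)^{\theta/\rho}.
$$
Since $p'=d\rho/\theta$, it follows that $\sum_\bI\nu_\bI^c\int(Y_\bI g_1)^\rho\gtrsim1$. By Proposition~\ref{P:multi}, the boxes with $\nu_\bI<\eta$ contribute $\lesssim\eta^c$. There are $\lesssim1/\eta$ other boxes. Taking $\eta$ to be a small constant, we find $\bI$ with $\int(Y_\bI g_1)^\rho\gtrsim1$.

Let $G:=g_1^R=\nu^{1/d'}w$. By Jensen's inequality, $e_I(G)\le|I|\avg G_I^{d'}\le1$ for every $I$. Lemma~\ref{L:box} therefore gives $e_I(G)\gtrsim1$ for $I:=I_1=[t_0,t_0+\beta)$, and hence $\beta^{1/d'}\cM_I(G)\gtrsim1$. So there are a set $F_j$ as in~\eqref{E:M} and a cube $Q=z_Q+\alpha[0,1]^d$, with $\alpha^{d-1}=|F_j|$, such that
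\begin{equation}\label{E:found}
1\lesssim\beta^{D+1/d'}2^j|F_j\cap Q^*|\le\beta^{D+1/d'}2^j|F_j|\le1 .
\end{equation}

Let $\phi(z):=\phi_I(z_Q+\alpha z)$, and let $\psi$ be its action on lines. By~\eqref{E:sym}, the densities attached to $\phi^*f$ are $\tilde\nu(t)=\beta\nu(t_0+\beta t)$ and $\tilde w=\alpha^{d-1}\beta^Dw\circ\psi$. Thus~\eqref{E:found} says that $\tilde\nu^{1/d'}\tilde w\gtrsim1$ on a subset of $([0,1]^d)^*\subset[-1,1]^d$ of measure $\gtrsim1$. By Chebyshev's inequality, the part of $[-1,1]^d$ where $\max(\tilde\nu,\tilde w)>\Lambda$ has measure $\lesssim1/\Lambda$. Remove it, with $\Lambda$ a large constant. On what remains, both $\tilde\nu$ and $\tilde w$ are $\gtrsim1$, and so is $|X\phi^*f|$. \qed

\section{Proof of Theorem~\ref{T:sharp} : The sharp constant}\label{S:sharp}

Let $d=3$ and $A:=A_{5/6}$. In matrix notation $\Gamma(t)=vv^T$ with $v=(1,t)^T$. If $B$ is real symmetric and $S$ is lower triangular with positive diagonal, then $\phi(Z)=B+SZS^T$ belongs to $\cG$. These maps act transitively on $\cH$, by the Cholesky factorization. We write $i$ for $i$ times the identity matrix and put
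$$
f_0(Z):=|\det(Z+i)|^{-2}=\big(1+s^2+2x_1^2+x_2^2+(\det Z)^2\big)^{-1}.
$$
Up to constant factors, the functions $|\det(Z-W)|^{-2}$ are the images of $f_0$ under these symmetries. The Cayley transform $U(Z):=(Z-i)(Z+i)^{-1}$ is symmetric and unitary. We regard it as a vector in $\R^6$ with the Hilbert--Schmidt norm, so that $|U|^2=2$.

Consider a line $Z+\sigma vv^T$, $\sigma\in\R$. Put $\xi:=(Z+i)^{-1}v$ and $a:=v^T\xi$, so that $-\im a=|\xi|^2=v^T(1+Z^2)^{-1}v>0$. The formulas for the determinant and the inverse of a rank one perturbation give
\begin{equation}\label{E:line}
f_0(Z+\sigma vv^T)=\frac{f_0(Z)}{|1+\sigma a|^2},\qquad U(Z+\sigma vv^T)=U_0+\zeta(\sigma)U_1,
\end{equation}
where
$$
\zeta(\sigma):=\frac{1+\sigma\bar a}{1+\sigma a},\qquad U_1:=\frac{\xi\xi^T}{|\xi|^2},\qquad U_0:=U(Z)-U_1 .
$$
Here $|U_1|=1$, and $\zeta$ runs over the unit circle minus a point. Since $|U|^2=2$ throughout, $U_0$ is a unit vector, orthogonal to $U_1$ in the Hermitian inner product. Consequently, if $f\ge0$ is integrable on the line, then
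\begin{equation}\label{E:circle}
\Big|\int fU\,d\sigma\Big|^2=\Big(\int f\,d\sigma\Big)^2+\Big|\int f\zeta\,d\sigma\Big|^2 .
\end{equation}
Integrating the first identity in~\eqref{E:line} in $\sigma$ and then in $t$, we also find
\begin{equation}\label{E:EL0}
X^*Xf_0(Z)=\int_\R\frac{\pi f_0(Z)\,dt}{v^T(1+Z^2)^{-1}v}=\pi^2f_0(Z)^{1/2}.
\end{equation}

The next lemma is a version of the barycenter construction of~\cite{H,DE}.

\begin{lemma}\label{L:center}
If $\|f\|_{3/2}=1$, then $\int U|\phi^*f|^{3/2}=0$ for some $\phi(Z)=B+SZS^T$ as above.
\end{lemma}

\begin{proof}
For $W\in\cH$ and $Y:=\im W$, put
$$
p_W(Z):=\frac{\det(Z-W)}{\sqrt{\det Y}},\qquad\Psi(W):=\int\log\Big|\frac{p_W}{p_i}\Big|\,|f|^{3/2}.
$$
Let $\Lambda=\Lambda(W)$ be the largest modulus of a coefficient of $p_W$ in the basis $1,s,x_1,x_2,\det Z$. Since $|\det W|\ge\det Y$, we have $\Lambda^{-2}\le\det Y\le\Lambda^2$. It follows that $\|W\|\lesssim\Lambda^2$ and $\|Y^{-1}\|\lesssim\Lambda^4$. So the sublevel sets of $\Lambda$ are compact in $\cH$. Moreover $\|(Z-W)^{-1}\|\le\|Y^{-1}\|$, whence $\|(Z-i)(Z-W)^{-1}\|\lesssim\Lambda^6$. Together with the formula for $|p_i|^2=1/f_0$, this gives
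$$
\Lambda^{-13}\lesssim|p_W/p_i|\lesssim\Lambda .
$$
Thus $\Psi$ is finite and continuous. If $\Lambda_n:=\Lambda(W_n)\to\infty$, then along a subsequence $p_{W_n}/\Lambda_n$ converges to a nonzero polynomial. By bounded convergence, $\Psi(W_n)/\log\Lambda_n\to1$ along that subsequence. Hence $\Psi$ attains its minimum, say at $\phi(i)$.

We have $p_{\phi(W)}\circ\phi=(\det S)\,p_W$. So after replacing $f$ by $\phi^*f$, the minimum is at $i$. For complex symmetric $H$,
$$
\frac d{d\eps}\Big|_{\eps=0}\log|p_{i+\eps H}|=-\operatorname{Re}\tr\big((Z-i)^{-1}H\big)-\tfrac12\im\tr H=-\tfrac12\im\tr(\overline UH).
$$
The bound on $(Z-W)^{-1}$ justifies differentiation under the integral. As $H$ is arbitrary, $\int U|f|^{3/2}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sharp}]
Extremizers exist by Theorem~\ref{T:main}(b), and the modulus of an extremizer is again one. Let $f\ge0$ be any extremizer with $\|f\|_{3/2}=1$. By Lemma~\ref{L:center} we may assume $\int Uf^{3/2}=0$. We show that $f$ is then a multiple of $f_0$.

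Equality in H\"older's inequality gives $X^*Xf=A^2f^{1/2}$. If $h$ is real and bounded with $\int hf^{3/2}=0$, it follows that
\begin{align*}
\|X(f+\eps fh)\|_2^2&=A^2+\eps^2\|X(fh)\|_2^2,\\
\|f+\eps fh\|_{3/2}^2&=1+\frac{\eps^2}2\int h^2f^{3/2}+O(\eps^3).
\end{align*}
Hence $\|X(fh)\|_2^2\le\frac12A^2\int h^2f^{3/2}$. Summing over the six coordinates $h$ of $U$ gives
$$
\|X(fU)\|_2^2\le A^2=\|Xf\|_2^2 .
$$
By~\eqref{E:circle}, $\int f\zeta\,d\sigma=0$ on almost every line. The function $f_0$ has this property on every line, since $\int(1+\sigma a)^{-2}d\sigma=0$.

Let $u:=Xf/Xf_0\in L^2_{\rm loc}$. On almost every line, the real function $f-uf_0$ integrates to zero against $1$, $\zeta$ and $\bar\zeta$. By~\eqref{E:line}, these three functions have the same span on the line as $f_0$, $sf_0$ and $s^2f_0$. Therefore
\begin{equation}\label{E:moments}
X(s^kf_0f)=u\mu_k,\qquad\mu_k:=X(s^kf_0^2),\qquad k=0,1,2 .
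\end{equation}
On each line $1/f_0$ is a positive quadratic polynomial in $s$, with coefficients smooth in $(t,y)$. So the $\mu_k$ are smooth, and $\mu_0\mu_2>\mu_1^2$ by the Cauchy--Schwarz inequality.

Let $V:=\partial_{y_1}+2t\partial_{y_2}$. The identity $\partial_tXh=VX(sh)$ is immediate for test functions. By density it holds in the sense of distributions whenever $h,sh\in L^{3/2}$. Since $s^kf_0$ is bounded for $k\le2$, we may apply it to $h=s^kf_0f$ and $h=s^kf_0^2$ with $k=0,1$. With~\eqref{E:moments} this gives
$$
\mu_0\,\partial_tu=\mu_1Vu,\qquad\mu_1\,\partial_tu=\mu_2Vu .
$$
Hence $\partial_tu=Vu=0$. As $[\partial_t,V]=2\partial_{y_2}$, the function $u$ is constant. By~\eqref{E:EL0},
$$
A^2f^{1/2}=uX^*Xf_0=u\pi^2f_0^{1/2},
$$
so $f$ is a multiple of $f_0$. Undoing the symmetry, we conclude that the nonnegative extremizers are exactly the functions $c|\det(Z-W)|^{-2}$ with $c>0$ and $W\in\cH$.

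If $f$ is a complex extremizer, then $|f|>0$ and $|Xf|=X|f|$ almost everywhere. So $f/|f|$ is essentially constant on almost every line, and almost every vector $\sigma\Gamma(t)$ is a period of $f/|f|$. The periods form a closed subgroup of $\R^3$, which must therefore be $\R^3$. Thus $f/|f|$ is constant.

It remains to compute $A$. Let $\lambda_1>\lambda_2$ be the eigenvalues of $Z$. After the angular variable is integrated out, Lebesgue measure becomes $\pi(\lambda_1-\lambda_2)\,d\lambda_1d\lambda_2$. Also $f_0=\prod_j(1+\lambda_j^2)^{-1}$. With $\lambda_j=\tan\vartheta_j$,
$$
\int f_0^{3/2}=\pi\iint_{-\pi/2<\vartheta_2<\vartheta_1<\pi/2}\sin(\vartheta_1-\vartheta_2)\,d\vartheta_1d\vartheta_2=\pi^2 .
$$
By~\eqref{E:EL0}, $\|Xf_0\|_2^2=\pi^4$. Hence $A=\pi^2/\pi^{4/3}=\pi^{2/3}$.
\end{proof}

\end{document}
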